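\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\Lens}{L^{2n+1}_p(1,\dots,1)}
\newcommand{\st}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Symmetric closed Reeb orbits on convex spheres without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
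\subjclass[2020]{37J46, 53D40, 58E05}
\keywords{Symmetric closed orbits, lens spaces, convexity, Bott's function, Smith inequality}

\begin{abstract}
Let $p$ be a prime larger than a constant depending only on $n$. We prove that every strictly convex hypersurface in $\R^{2n+2}$ invariant under multiplication by $e^{2\pi i/p}$ has at least $n+1$ symmetric closed characteristics. The bound is sharp, and neither pinching nor non-degeneracy is assumed. It comes from a rigidity theorem: when there are few symmetric orbits, the homologically visible ones have the periods of an ellipsoid. For every prime $p$ we also show that there are infinitely many symmetric closed characteristics unless the shortest one is unique and non-degenerate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The multiplicity conjecture predicts at least $n+1$ simple closed orbits for every Reeb flow on the standard contact sphere $S^{2n+1}$. For strictly convex contact forms, Long and Zhu \cite{LZ} found about half that number in general, and all $n+1$ when the orbits are non-degenerate. The degenerate case resisted for twenty more years. It was settled, for all dynamically convex forms, by \c{C}ineli, Ginzburg and G\"urel \cite{CGG1}. See \cite{AM26} for a recent account.

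When the contact form is invariant under a free linear action of $\Z_p$, one wants orbits that share the symmetry. An orbit is \emph{symmetric} if the action maps it to itself. For $p$ prime, the simple symmetric orbits correspond to the simple non-contractible closed orbits in the quotient lens space. Abreu, Liu and Macarini \cite{ALM} asked whether there are always $n+1$ of them.

This number has been reached under pinching conditions, by Girardi \cite{Gi} for $p=2$ and by Abreu and Macarini \cite[Theorem 1.21]{AM} for all $p$. The latter theorem extends that of Ekeland and Lasry \cite{EL}. It concerns strictly convex hypersurfaces invariant under the scalar $e^{2\pi i/p}$ and lying between two spheres whose radii have ratio less than $\sqrt{p+1}$. For arbitrary strictly convex symmetric hypersurfaces, the best bound we know of in the literature is two. It is due to Zhang \cite{Zha} and was extended to dynamically convex forms in \cite{ALM}.

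If the \emph{total} number of closed orbits on a strictly convex hypersurface is finite, the results of \cite{CGG1} do give $n+1$ symmetric ones, because the visible orbits then have distinct periods. The question is therefore about flows with few symmetric orbits and infinitely many others, such as a generic flow might be. Here the counting argument of \cite{CGG1} is not available. It finds $n+1$ orbits whose iterates close up almost simultaneously, and these iterates are contractible in the lens space, where nothing is under control.

We remove the pinching condition from \cite[Theorem 1.21]{AM} for all but finitely many primes in each dimension, and we allow arbitrary degeneracies. This answers the question of \cite{ALM} for strictly convex forms on these lens spaces. The orbits are counted by an arithmetic argument. We show that the indices of the iterates of the shortest orbit encode the periods of all the others, and we decode them with a theorem of Davenport on the M\"obius function.

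We do not answer the question in full. Small primes, composite orders and other weights remain open, as does the multiplicity conjecture without convexity.

\subsection{Main results}

Let $p$ be a prime and $\om=e^{2\pi i/p}$. The lens space $\Lens$ is the quotient of $S^{2n+1}\subset\C^{n+1}$ by multiplication by $\om$. A contact form $\alpha$ for its standard contact structure is described by a Hamiltonian $H\colon\C^{n+1}\to\R$ that is positive and smooth away from $0$, homogeneous of degree two, and satisfies $H(\om z)=H(z)$. The Reeb flow lifts to the flow of $\dot z=i\nabla H(z)$ on $H^{-1}(1)$. We call $\alpha$ \emph{strictly convex} if $\Hess H$ is positive definite away from $0$.

A closed Reeb orbit has \emph{class} $c\in\Z_p$ and period $T$ if it lifts to a solution with $z(s+T)=\om^cz(s)$. It is non-contractible when $c\neq0$.

\begin{theorem}\label{thm:main}
For every $n\geq1$ there is a number $p_0(n)$ such that, for every prime $p\geq p_0(n)$, every strictly convex contact form on $\Lens$ has at least $n+1$ simple non-contractible closed Reeb orbits.
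\end{theorem}

Equivalently, each non-trivial homotopy class contains $n+1$ geometrically distinct closed orbits. The threshold does not depend on the contact form. It is determined by the rate of convergence in Davenport's theorem, and we have not estimated it.

\begin{example}\label{ex:ellipsoid}
Let $H=\frac\pi p\sum_{j=0}^n|z_j|^2/a_j$, where the positive numbers $a_j$ have pairwise irrational ratios. The simple closed orbits are the $n+1$ coordinate circles, so Theorem \ref{thm:main} is sharp. The periods in class $c$ are the numbers $la_j$ with $l\equiv c\pmod p$.
\end{example}

The next result says that every flow with few symmetric orbits imitates this example. Call a closed orbit \emph{visible} if its rational local homology is non-zero (Section \ref{sec:local}).

\begin{theorem}\label{thm:rigid}
For all $n,R\in\N$ there is a number $p_0(n,R)$ with the following property. Let $p\geq p_0(n,R)$ be prime and let $\alpha$ be a strictly convex contact form on $\Lens$ with at most $R$ simple non-contractible closed orbits. Then there are numbers $0<a_0<\dots<a_n$ such that:
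\begin{enumerate}
\item For each $c\neq0$, the numbers $la_j$, with $0\leq j\leq n$, $l\in\N$ and $l\equiv c\pmod p$, are pairwise distinct. They are the periods of the visible orbits of class $c$, and each occurs once.
\item The visible orbits $\ga_0,\dots,\ga_n$ of class $1$ with periods $a_0,\dots,a_n$ are geometrically distinct.
\item The linearized Poincar\'e map of $\ga_0$ has eigenvalues $e^{\pm2\pi i(1-a_0/a_j)/p}$, $1\leq j\leq n$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} follows from Assertion 2 with $R=n$. Part of this structure is present for every prime, including the centrally symmetric case $p=2$.

\begin{theorem}\label{thm:all primes}
Let $p$ be any prime and let $\alpha$ be a strictly convex contact form on $\Lens$ with finitely many simple non-contractible closed orbits.
\begin{enumerate}
\item Distinct visible orbits of the same non-zero class have distinct periods.
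\item There is exactly one non-contractible closed orbit of minimal period $A$, and it has class $1$. Every orbit of class $c\in\{1,\dots,p-1\}$ has period at least $cA$.
\item The orbit of period $A$ is non-degenerate.
\end{enumerate}
\end{theorem}

The threshold in Theorem \ref{thm:main} becomes explicit, and linear in $n$, under a hypothesis on a single orbit. The other orbits may still be arbitrarily degenerate.

\begin{theorem}\label{thm:explicit}
Let $p$ be a prime and $\alpha$ a strictly convex contact form on $\Lens$. Suppose that some orbit $y$ of minimal period in class $1$ has $y^k$ non-degenerate whenever $p\nmid k$. Then $\alpha$ has at least $\min\{n+1,p-3\}$ simple non-contractible closed orbits.
\end{theorem}

\begin{remark}
Several ingredients come from earlier work. The combination of the Smith inequality, bounded bar length and index recurrence in Section \ref{sec:spheres} is the method of \cite{CGG1}, which we carry over to non-contractible orbits. Index recurrence goes back to \cite{LZ}. Lemma \ref{lem:positive} combines the estimate for Bott's function in \cite[Section 3]{AM} with an inequality of the type used in \cite{LLZ,GM}. Frequencies of Beatty-type index sequences are compared in \cite{CGG2}, for non-degenerate flows with finitely many closed orbits. The linear independence of sawtooth functions also underlies the terminal lemma of \cite{MS}. What is new here is the counting identity of Proposition \ref{prop:identity}, which holds for degenerate flows, and its inversion in Sections \ref{sec:arith} and \ref{sec:proofs}.
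\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:background} sets up the variational problem and the index theory. In Section \ref{sec:spheres} we show that the sublevel sets are rational homology spheres, derive the counting identity and prove Theorem \ref{thm:all primes}. Section \ref{sec:arith} contains the arithmetic lemma. Theorems \ref{thm:rigid} and \ref{thm:explicit} are proved in Section \ref{sec:proofs}.

\subsection{Conventions}

We write $\N=\{1,2,\dots\}$ and $e(\theta)=e^{2\pi i\theta}$. Congruences are modulo $p$ unless stated otherwise. The sawtooth function is $\st x=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$ and $\st x=0$ for $x\in\Z$. It is odd and $1$-periodic. From now on, \emph{orbit} means non-contractible closed Reeb orbit, not necessarily simple, taken up to time shift. The Conley--Zehnder index is lower semicontinuous and normalized as in \cite{AM}.

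\section{Clarke duality and index theory}\label{sec:background}

Fix a prime $p$ and a strictly convex $H$. Except in Section \ref{sec:arith}, we assume throughout that \emph{there are finitely many simple orbits}; otherwise there is nothing to prove. A simple orbit $x$ has period $A_x$ and class $m_x\neq0$. Every orbit is an iterate $x^k$ with $p\nmid k$.

\subsection{The dual functional}

The Legendre transform $H^*$ is homogeneous of degree two and $\om$-invariant. It satisfies $\delta\leq\Hess H^*\leq\delta^{-1}$ away from $0$, for some $\delta>0$. For $c\neq0$, let $E_c$ be the space of locally square-integrable maps $u\colon\R\to\C^{n+1}$ with $u(s+1)=\om^cu(s)$, with the real inner product of $L^2([0,1])$. Its Fourier modes are $e(\lambda s)$ with $\lambda\in c/p+\Z$. Let $Lu\in E_c$ be the solution of $\dot v=iu$. The operator $L$ is symmetric and multiplies the mode $\lambda$ by $1/2\pi\lambda$. For $t>0$ put
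\[
\Psi_t(u)=\int_0^1H^*(u)\,ds-\frac t2\langle Lu,u\rangle,\qquad
\Lambda^t_c=\{u\in E_c;\ \Psi_t(u)<0\}.
\]
The cones $\Lambda^t_c$ increase with $t$ and are empty for small $t$. If $u\neq0$ is a critical point of $\Psi_t$, then $z=\nabla H^*(u)=tLu$ solves $\dot z=ti\nabla H(z)$, and conversely. So the orbits $\ga$ of class $c$ and period $t$ correspond to the cones $O_\ga$ of non-zero critical points of $\Psi_t$ obtained from one such point by scaling and time shifts. We call $t$ \emph{regular} for $c$ if there is no such orbit. For a field $\F$ we set
\[
X^t_c(\F)=H_*(E_c,\Lambda^t_c;\F).
\]

The circle $\R/p\Z$ acts on $E_c$ by time shifts, preserving $\Psi_t$. The stabilizer of a point of $O_{x^k}$ is $\Z_k$. If $q$ is prime to $p$, the subgroup $\Z_q$ fixes exactly those elements of $E_{qc}$ of the form $u(s)=u'(qs)$ with $u'\in E_c$, and then $\Psi_{qt}(u)=\Psi_t(u')$. Hence
\begin{equation}\label{eq:fixed}
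(\Lambda^{qt}_{qc})^{\Z_q}\cong\Lambda^t_c.
\end{equation}

Let $\ind(\ga)$ and $\nu(\ga)$ be the index and nullity of the second variation
\[
\eta\mapsto\int_0^1\langle\Hess H^*(u)\eta,\eta\rangle\,ds-t\langle L\eta,\eta\rangle
\]
at $u\in O_\ga$. Scaling and time shifts give $\nu(\ga)\geq2$, and $\ga$ is non-degenerate when $\nu(\ga)=2$.

We recall the usual finite-dimensional reduction; cf.\ \cite{Eke,WHL}. Given $t_*$, choose $\ell$ with $t_*<2\pi\ell\delta$, and let $F\subset E_c$ be spanned by the modes $0<\lambda\leq\ell$. For $t\leq t_*$ and $v\in F$, the function $\Psi_t(v+\cdot)$ is uniformly convex on $F^\perp$. Its minimizer $Y_t(v)$ is equivariant and locally Lipschitz, and $\psi_t(v)=\Psi_t(v+Y_t(v))$ is of class $C^{1,1}_{\rm loc}$. By convexity of the fibers, the projection to $F$ is an equivariant homotopy equivalence $\Lambda^t_c\to\{\psi_t<0\}$.

For a unit vector $v$ with $\psi_{t_*}(v)<0$, the concave function $t\mapsto\psi_t(v)$ is positive at $0$, so it has a unique zero $\tau(v)$, which is simple. Thus $\tau$ is an invariant $C^{1,1}_{\rm loc}$ function on an open subset of the unit sphere of $F$. Its sublevel sets $\{\tau\leq t\}$, $t<t_*$, are compact, and $\Lambda^t_c\simeq\{\tau<t\}$. Its critical set consists of one circle for each orbit $\ga$ of class $c$ and period less than $t_*$, and the critical value is the period.

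Near these circles $\tau$ is smooth. Indeed, critical points are smooth loops avoiding $0$, so the implicit function theorem in the Sobolev space $H^1$ applies to the equation defining $Y_t$. The Hessian of $\psi_t$ is a Schur complement of the second variation. Therefore the Hessian of $\tau$ has index $\ind(\ga)$ and nullity $\nu(\ga)-1$.

In particular, $X^t_c(\F)$ is finite-dimensional for regular $t$. By \eqref{eq:fixed} and the Smith inequality \cite[Chapter III]{Br}, applied in the finite-dimensional model,
\begin{equation}\label{eq:Smith}
\dim X^t_c(\Q)\leq\dim X^t_c(\F_q)\leq\dim X^{qt}_{qc}(\F_q)
\end{equation}
for every prime $q\neq p$, provided that both levels are regular. (When $\Lambda_c^t$ is empty, the second inequality follows from \eqref{eq:chi} below.)

\subsection{Local homology}\label{sec:local}

The \emph{local homology} of an orbit $\ga$ of class $c$ and period $t$ is $C_*(\ga;\F)=H_*(\Lambda^t_c\cup O_\ga,\Lambda^t_c;\F)$. It equals the critical group of the corresponding circle of $\tau$. The theory of Gromoll and Meyer \cite{GrM}, used for convex hypersurfaces in \cite{WHL}, gives the following facts.
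\begin{enumerate}
\item[(L1)] For small $\ep>0$, the group $H_*(\Lambda^{t+\ep}_c,\Lambda^{t-\ep}_c;\F)$ is the direct sum of the $C_*(\ga;\F)$ over the orbits of class $c$ and period $t$.
\item[(L2)] $C_*(\ga;\F)$ is supported in the degrees from $\ind(\ga)$ to $\ind(\ga)+\nu(\ga)-1$.
\item[(L3)] For $\ga=x^k$ we have $C_*(\ga;\Q)=V_*(\ga)\otimes H_*(S^1;\Q)$, where $V_*(\ga)$ is the $\Z_k$-invariant part of the rational critical group of $\tau$ on a slice to the circle. The degree one operator given by the circle action maps $V_*\otimes H_0$ isomorphically onto $V_*\otimes H_1$. If $\ga$ has minimal period in its class, then $\ind(\ga)=0$ and $V_*(\ga)$ is $\Q$ in degree $0$.
\item[(L4)] Suppose that $d\mid k$, $\nu(x^k)=\nu(x^d)$, and $\ind(x^k)-\ind(x^d)$ is even. Then $V_*(x^k)$ is $V_*(x^d)$ shifted by this difference.
\end{enumerate}
The orbit $\ga$ is \emph{visible} if $V_*(\ga)\neq0$.

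We recall the reason for (L4). By \eqref{eq:fixed}, the part of the slice at $x^k$ fixed by $\Z_{k/d}$ is a slice at $x^d$, and it contains the kernel of the Hessian. By the equivariant splitting lemma, $\tau$ is the sum of its restriction to this part and a non-degenerate quadratic form, whose negative space $W$ has dimension $\ind(x^k)-\ind(x^d)$. A generator of $\Z_k$ fixes no non-zero vector of $W$. It therefore has determinant $(-1)^{\dim W}=1$ on $W$, and (L4) follows.

By (L1) and (L3), crossing a critical level does not change the Euler characteristic. So, for regular $t$ and every field,
\begin{equation}\label{eq:chi}
\chi\big(X^t_c(\F)\big)=1.
\end{equation}

\subsection{Bott's function}\label{sec:Bott}

We use the following facts from \cite[Section 1.8 and Chapter 9]{Lon}; see also \cite[Section 2.5]{AM}. A path $\Gamma$ in $\mathrm{Sp}(2n+2)$ from the identity to $P$ has an even function $\B\colon\R/\Z\to\Z$, its Bott function. It is locally constant at every $\theta$ for which $e(\theta)$ is not an eigenvalue of $P$. The Conley--Zehnder index of the $k$-th iterate of $\Gamma$ is $\sum_{k\theta=0}\B(\theta)$. The splitting numbers $S^\pm_\theta(P)=\B(\theta\pm0)-\B(\theta)$ are non-negative, depend only on $P$, and satisfy
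\[
S^+_\theta(P)=S^-_{-\theta}(P),\qquad S^+_0(P^k)=\sum_{k\theta=0}S^+_\theta(P).
\]
The decomposition of $P$ into basic normal forms \cite[Theorem 1.8.10 and List 9.1.12]{Lon} gives integers $r_1,r_2,r_3\geq0$, counting the three kinds of blocks with eigenvalue $1$, such that
\begin{equation}\label{eq:normal}
\dim\ker(P-1)=r_1+2r_2+r_3,\quad S^+_0=r_1+r_2,\quad
\sum_{0<\theta<1/2}S^+_\theta\leq n+1-r_1-r_2-r_3.
\end{equation}
If the last inequality is an equality, then every unit eigenvalue of $P$ other than $1$ has the form $e(\pm\theta)$ with $0<\theta<1/2$ and $S^+_\theta>0$.

Let $\ga$ have period $T$, and let the integer $c$ represent its class. Let $\Phi(s)$ be the linearized Hamiltonian flow along a lift of $\ga$. On $[0,T]$ consider the paths
\[
\Gamma^0(s)=e(-cs/pT)\,\mathrm{Id},\qquad\Gamma(s)=\Gamma^0(s)\Phi(s),
\]
with Bott functions $\B^0$ and $\B_\ga$, and put $P_\ga=\Gamma(T)$. This matrix is the direct sum of the identity of a symplectic plane and the linearized Poincar\'e map, and $\nu(\ga)=\dim\ker(P_\ga-1)$. We have
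\[
\ind(\ga)=\sum_{0<s<T}\dim\ker\big(\Phi(s)-\om^c\big)=\B_\ga(0)-\B^0(0).
\]
The first equality is Ekeland's index theorem \cite[Section I.4]{Eke} with a twisted boundary condition; cf.\ \cite{DL}. The second holds because $\Gamma$ is homotopic to $\Gamma^0$ followed by the positive path $\om^{-c}\Phi(s)$.

By the symmetry of $H$, the paths attached to $\ga^k$ and the integer $kc$ are the $k$-th iterates of $\Gamma^0$ and $\Gamma$. So, for $p\nmid k$,
\begin{equation}\label{eq:Bott}
\ind(\ga^k)=\sum_{k\theta=0}(\B_\ga-\B^0)(\theta),\qquad
\nu(\ga^k)=\sum_{k\theta=0}\dim_\C\ker\big(P_\ga-e(\theta)\big).
\end{equation}

Let $\Delta_\ga$ be the mean value of $\B_\ga-\B^0$, and let $\sigma_\ga(\psi)$ be its jump at $\psi$. The average of its two one-sided limits at $\theta$ is $\Delta_\ga+\sum_\psi\sigma_\ga(\psi)\st{\psi-\theta}$. The function $\B^0$ is continuous except at $\pm c/p$, and these points do not occur in \eqref{eq:Bott}. Since $\sum_{k\theta=0}\st{\psi-\theta}=\st{k\psi}$, we obtain
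\begin{equation}\label{eq:iteration}
\ind(\ga^k)=k\Delta_\ga+\sum_\psi\sigma_\ga(\psi)\st{k\psi}-S^+_0(P_\ga^k),\qquad p\nmid k.
\end{equation}

Class $1$ is special for the following reason.

\begin{lemma}\label{lem:positive}
Let $\ga$ be an orbit of class $1$.
\begin{enumerate}
\item $\ind(\ga)+2S^+_0(P_\ga)-\nu(\ga)\geq0$.
\item Suppose that $\ind(\ga)=0$. Then there are numbers $0=\theta_0\leq\theta_1\leq\dots\leq\theta_n<1/p$ such that the unit eigenvalues of $P_\ga$ are the $e(\pm\theta_j)$, and
\begin{equation}\label{eq:index y}
\ind(\ga^k)=2\sum_{j=0}^n\#\{a\in\Z;\ k\theta_j<a<k/p\}\qquad\text{for }p\nmid k.
\end{equation}
Moreover, $\nu(\ga)\leq2\#\{j;\ \theta_j=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c=1$. Then $\B^0(\theta)=-(n+1)$ for $|\theta|<1/p$ and $\B^0(\theta)=0$ for $1/p<|\theta|\leq1/2$. By strict convexity, the Hamiltonian generating $\Gamma$ is at least that of the uniform rotation through the angle $-2\pi(1/p-\ep)$, for some $\ep>0$. Bott's function is monotone in the generating Hamiltonian \cite[Theorem 2.2]{GM}, so $\B_\ga(1/p)\geq0$. Since $\B_\ga(0)=\ind(\ga)-(n+1)$, adding up the jumps and using \eqref{eq:normal} gives
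\begin{equation}\label{eq:jumps}
n+1-\ind(\ga)\leq S_0^++\sum_{0<\theta<1/p}(S^+_\theta-S^-_\theta)-S^-_{1/p}\leq n+1-r_3.
\end{equation}
Hence $\ind(\ga)\geq r_3$. As $2S^+_0-\nu(\ga)=r_1-r_3$, Assertion 1 follows.

If $\ind(\ga)=0$, then $r_3=0$ and both inequalities in \eqref{eq:jumps} are equalities. So $S^-_\theta=0$ on $(0,1/p]$ and $\sum_{0\leq\theta<1/p}S^+_\theta=n+1$, and $P_\ga$ has no unit eigenvalues other than the $e(\pm\theta)$ that contribute to this sum. List each $\theta\in[0,1/p)$ exactly $S^+_\theta$ times. We have $2\leq\nu(\ga)=r_1+2r_2\leq2S^+_0$, which gives $\theta_0=0$ and the last claim. Finally, for $|\theta|\leq1/2$ with $|\theta|\neq1/p$,
\[
(\B_\ga-\B^0)(\theta)=\#\{j;\ \theta_j<|\theta|<1/p\}.
\]
Now \eqref{eq:index y} follows from \eqref{eq:Bott}.
\end{proof}

\section{Proof of Theorem \ref{thm:all primes}}\label{sec:spheres}

\subsection{Idea of the proof}

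Lemma \ref{lem:positive} creates a gap in the indices of the orbits of class $-1$ at every time when the simple orbits close up almost simultaneously. At such a time the homology $X^t_{-1}$ is one-dimensional. The Smith inequality spreads this to all times and all non-zero classes. It follows that the local homology of a visible orbit lies in degree twice the number of shorter visible orbits in its class.

Most iterates of the shortest orbit are visible, and their degrees are also given by \eqref{eq:index y}. Equating the two expressions gives a linear relation between sawtooth functions.

\subsection{The sublevel sets are rational homology spheres}

\begin{lemma}\label{lem:bars}
There is a constant $C$ such that the map $X^t_c(\F)\to X^{t+C}_c(\F)$ vanishes for all $t$, $c$ and $\F$.
\end{lemma}

\begin{proof}
Fix $C>4\pi\max_{|\xi|=1}H^*(\xi)$, put $t'=t+C$, and identify $E_c$ with $L^2([0,1])$. For $0<a\leq1$ let $u_a(s)=u(s/a)$ on $[0,a]$ and $u_a=0$ on $(a,1]$. Then $\Psi_{t'}(u_a)=a\Psi_{at'}(u)$. Letting $a$ decrease from $1$ to $b=t/t'$, we see that the inclusion $\Lambda^t_c\subset\Lambda_c^{t'}$ is homotopic to $u\mapsto u_b$.

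Let $\eta$ vanish on $[0,b)$ and equal $e\big(\frac{s-b}{1-b}\big)\xi$ on $[b,1]$, where $|\xi|=1$. Then $\langle L\eta,\eta\rangle=(1-b)^2/2\pi$, so
\[
\Psi_{t'}(\eta)\leq(1-b)\Big(\max_{|\xi|=1}H^*(\xi)-\frac C{4\pi}\Big)<0.
\]
Since $Lu_b$ is constant on $[b,1]$ and $\eta$ has mean zero, $\langle Lu_b,\eta\rangle=0$. The supports of $u_b$ and $\eta$ do not overlap. Hence
\[
\Psi_{t'}\big((1-\rho)u_b+\rho\eta\big)=(1-\rho)^2\Psi_{t'}(u_b)+\rho^2\Psi_{t'}(\eta)<0,\qquad0\leq\rho\leq1.
\]
So $\Lambda^{t'}_c$ is non-empty and the inclusion is null-homotopic.
\end{proof}

\begin{lemma}\label{lem:recurrence}
Every sufficiently long interval in $(0,\infty)$ contains a value $T$, regular for the class $-1$, such that $\dim X^T_{-1}(\F)=1$ for every field $\F$.
\end{lemma}

\begin{proof}
Choose $l_0$ with $l_0A_x>C+2$ for all simple orbits $x$. Let $Q$ be a common multiple of $p$ and of the orders of all roots of unity that are eigenvalues of some $P_x$. Fix a small $\ep>0$. Consider the times $T$ for which there are $K_x\in Q\N$ and $D_x\in2\Z$ such that
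\[
|K_xA_x-T|<\ep,\qquad|K_x\Delta_x-D_x|<\ep,\qquad\operatorname{dist}(K_x\psi,\Z)<\ep
\]
for all simple $x$ and all unit eigenvalues $e(\psi)$ of $P_x$. They include the large return times of a linear flow on a torus to a neighborhood of the origin. So they meet every sufficiently long interval, and we may take $T$ as large as we like. Such a $T$ is regular, because $p\mid K_x$.

Let $0<l\leq l_0$ with $p\nmid l$. The numbers $\nu(x^k)$ and $S_0^+(P_x^k)$ are the same for $k=K_x\pm l$ as for $k=l$. Also $\st{(K_x\pm l)\psi}$ is within $\ep$ of $\pm\st{l\psi}$ at every jump $\psi$, if $\ep$ is small. Indices are integers, so \eqref{eq:iteration} gives
\begin{align}
\ind(x^{K_x+l})&=D_x+\ind(x^l)\geq D_x,\label{eq:after}\\
\ind(x^{K_x-l})+\nu(x^{K_x-l})&=D_x-\big(\ind(x^l)+2S^+_0(P_x^l)-\nu(x^l)\big).\label{eq:before}
\end{align}
If $x^{K_x-l}$ has class $-1$, then $x^l$ has class $1$. By Lemma \ref{lem:positive}, the right hand side of \eqref{eq:before} is then at most $D_x$.

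Suppose that $X^T_{-1}(\F)$ is non-zero in degree $j$. By Lemma \ref{lem:bars}, this homology dies before time $T+C+1$, and none of it comes from a time before $T-C$. The exact sequences of the triples and (L1) then provide two orbits of class $-1$, namely $x^{K_x+l}$ and $z^{K_z-l'}$ with $0<l,l'\leq l_0$, such that
\[
C_j(x^{K_x+l};\F)\neq0,\qquad C_{j-1}(z^{K_z-l'};\F)\neq0.
\]
By (L2), \eqref{eq:after} and \eqref{eq:before}, there is a constant $B$ independent of $T$ with
\[
D_x\leq j\leq D_x+B,\qquad D_z-B\leq j\leq D_z.
\]
Now $D_x=T\Delta_x/A_x+O(\ep)$, and likewise for $z$. For large $T$, the bound $|D_x-D_z|\leq B$ forces $\Delta_x/A_x=\Delta_z/A_z$, and then $D_x=D_z$. Thus $j=D_x$ is even. So $X^T_{-1}(\F)$ is concentrated in even degrees, and \eqref{eq:chi} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:steps}
Let $c\neq0$. Then $\dim X^t_c(\Q)=1$ for every regular $t$. The visible orbits of class $c$ have distinct periods. For each of them, $V_*(\ga)$ is $\Q$ in degree $2N$, where $N$ is the number of visible orbits of class $c$ with smaller period.
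\end{proposition}

\begin{proof}
The dimension is at least one by \eqref{eq:chi}. Suppose that it is at least two on an open interval $I$ of regular values. By Dirichlet's theorem there are arbitrarily large primes $q$ with $qc\equiv-1$. For large $q$, the interval $qI$ contains a value $T$ from Lemma \ref{lem:recurrence}. This contradicts \eqref{eq:Smith}.

So $X^t_c(\Q)$ lives in a single degree, which is even by \eqref{eq:chi} and is $0$ for small $t$. Let $X^\pm$ be these groups just before and just after a critical level, with degrees $d^\pm$. They fit into an exact triangle with the sum $C_*$ of the local homologies at that level. Hence $\dim C_*\leq2$. If $C_*=0$, then $d^+=d^-$.

Otherwise, by (L3), there is exactly one visible orbit at this level, and its $V_*$ is $\Q$ in some degree $v$. The map $X^-\to X^+$ is then zero, and $\{v,v+1\}=\{d^-,d^+-1\}$. Suppose that $v=d^+-1$. Then the connecting map $X^+\to C_v$ is onto. It commutes up to sign with the degree one operator of the circle action. This operator vanishes on $X^+$ but not on $C_v$, a contradiction. Therefore $v=d^-$ and $d^+=d^-+2$.
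\end{proof}

This proves Assertion 1 of Theorem \ref{thm:all primes}.

\subsection{The shortest orbit}

Let $y$ be an orbit of minimal period in class $1$, and rescale $H$ so that this period is $1$. By (L3) we have $\ind(y)=0$. Let $\theta_0,\dots,\theta_n$ be given by Lemma \ref{lem:positive}, and put
\[
a_j=\frac1{1-p\theta_j}\geq1,\qquad\kappa=\#\{j;\ \theta_j=0\}.
\]
Call $k\in\N$ \emph{good} if $p\nmid k$ and $k\theta_j\notin\Z$ for every $\theta_j\neq0$. A rational number in $(0,1/p)$ has denominator larger than $p$. Therefore:
\begin{equation}\label{eq:sparse}
\text{the integers that are not good are the multiples of at most $n+1$ numbers, all $\geq p$.}
\end{equation}
For good $k$ we have $\nu(y^k)=\nu(y)$ by \eqref{eq:Bott}, and $\ind(y^k)$ is even by \eqref{eq:index y}. So $y^k$ is visible by (L4), with $V_*(y^k)$ in degree $\ind(y^k)$. Proposition \ref{prop:steps} gives
\begin{equation}\label{eq:two ways}
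\ind(y^k)=2\,\#\{\text{visible orbits of class $k$ with period}<k\}\qquad(k\text{ good}).
\end{equation}

Every $c\in\{1,\dots,p-1\}$ is good, and $\ind(y^c)=0$ by \eqref{eq:index y}. An orbit of minimal period in class $c$ is visible, so by \eqref{eq:two ways} and Proposition \ref{prop:steps} it must be $y^c$. Thus
\begin{equation}\label{eq:lower}
\text{every orbit of class $c\in\{1,\dots,p-1\}$ has period $\geq c$, with equality only for $y^c$.}
\end{equation}
This proves Assertion 2. In particular, $y$ is simple.

\subsection{The counting identity}

Let $x$ be a simple orbit. For $p\nmid k$ put $v_x(k)=\dim V_*(x^k)\in\{0,1\}$. Let $\mathcal E_x$ consist of $2$ and of the orders of those eigenvalues of $P_x$ that are roots of unity other than $1$. Then $\#\mathcal E_x\leq n+1$.

Let $d$ be the least common multiple of the elements of $\mathcal E_x$ that divide $k$. By \eqref{eq:Bott} we have $\nu(x^k)=\nu(x^d)$. The difference $\ind(x^k)-\ind(x^d)$ is even, because $k$ and $d$ have the same parity and the remaining terms in \eqref{eq:Bott} come in pairs $\pm\theta$. By (L4), $v_x(k)$ depends only on which elements of $\mathcal E_x$ divide $k$. Inclusion--exclusion over the subsets of $\mathcal E_x$ therefore gives integers $c_{x,d}$, indexed by the $d$ prime to $p$, with
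\begin{equation}\label{eq:IE}
v_x(k)=\sum_{d\mid k}c_{x,d}\quad\text{for }p\nmid k,\qquad\sum_d|c_{x,d}|\leq3^{n+1}.
\end{equation}
Some $c_{x,d}$ may be negative.

For $b>0$ and $m\in\{1,\dots,p-1\}$ define
\[
f(b,m)=\sum_{\substack{x,d\\dA_x=b,\ dm_x\equiv m}}c_{x,d},\qquad
g(b,m)=\begin{cases}\#\{j;\ a_j=b\}&\text{if }m=1,\\0&\text{otherwise,}\end{cases}
\]
and $h=f-g$. These functions have finite support. By \eqref{eq:IE},
\begin{equation}\label{eq:spectrum}
\#\{\text{visible orbits of class $c$ and period $t$}\}
=\sum_{b,m}f(b,m)\,\#\{l\in\N;\ lm\equiv c,\ lb=t\}.
\end{equation}
So $f$ describes the actual visible periods. The function $g$ describes, in the same way, the periods of the ellipsoid of Example \ref{ex:ellipsoid} with parameters $a_j$. If $f(b,m)\neq0$, there is an orbit of class $m$ and period $b$. Hence, by \eqref{eq:lower},
\begin{equation}\label{eq:support}
h(b,m)=0\quad\text{whenever }b<m.
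\end{equation}
Let $\bar m\in\{1,\dots,p-1\}$ be the inverse of $m$ modulo $p$, and put $\phi_{b,m}=(1/b-\bar m)/p$.

\begin{proposition}\label{prop:identity}
We have $\kappa=1$ and $\sum_{b,m}h(b,m)/b=0$. Moreover, for every good $k$,
\begin{equation}\label{eq:identity}
\sum_{b,m}h(b,m)\Big(\st{k\phi_{b,m}}+\st{k\bar m/p}\Big)=0.
\end{equation}
\end{proposition}

\begin{proof}
For $p\nmid k$, let $N_{b,m}(k)$ be the number of $l\in\N$ with $lm\equiv k$ and $lb\leq k$, where an $l$ with $lb=k$ is given weight $1/2$. Writing $l=k\bar m+pa$, we are counting the integers $a$ between $-k\bar m/p$ and $k\phi_{b,m}$, with weight $1/2$ at an endpoint. Hence
\[
N_{b,m}(k)=\frac k{pb}-\st{k\phi_{b,m}}-\st{k\bar m/p}.
\]

Let $k$ be good. The only visible orbit of class $k$ and period $k$ is $y^k$. So \eqref{eq:spectrum} and \eqref{eq:two ways} give
\[
\sum f(b,m)N_{b,m}(k)=\tfrac12\ind(y^k)+\tfrac12.
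\]
In \eqref{eq:index y} substitute $l=k-pa$. The $j$-th term becomes the number of $l\in\N$ with $l\equiv k$ and $la_j<k$. Since $k$ is good, some $l\equiv k$ satisfies $la_j=k$ exactly when $\theta_j=0$. Thus
\[
\sum g(b,m)N_{b,m}(k)=\tfrac12\ind(y^k)+\tfrac\kappa2.
\]
Subtracting, we find that $\sum h(b,m)N_{b,m}(k)=(1-\kappa)/2$ for all good $k$.

Letting $k\to\infty$ shows that $\sum h(b,m)/b=0$. So the left hand side of \eqref{eq:identity} equals $(\kappa-1)/2$ for all good $k$. The good integers form a non-empty union of residue classes that is invariant under $k\mapsto-k$. Every function $k\mapsto\st{k\psi}$ has mean value zero on such a set, by oddness if $\psi$ is rational and by equidistribution otherwise. Therefore $\kappa=1$, and \eqref{eq:identity} holds.
\end{proof}

By Lemma \ref{lem:positive} we have $\nu(y)\leq2\kappa=2$. So $y$ is non-degenerate, and the proof of Theorem \ref{thm:all primes} is complete.

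\section{Relations between sawtooth functions}\label{sec:arith}

Let $\mu$ be the M\"obius function. We use the following theorem of Davenport \cite{Da}: as $L\to\infty$,
\begin{equation}\label{eq:Davenport}
D_L(\theta):=\sum_{l\leq L}\frac{\mu(l)}l\st{l\theta}\longrightarrow-\frac1\pi\sin2\pi\theta
\qquad\text{uniformly in }\theta\in\R.
\end{equation}

\begin{lemma}\label{lem:arith}
Let $w\colon\R/\Z\to\Z$ satisfy $\sum_\psi|w(\psi)|\leq M$, and put $E(k)=\sum_\psi w(\psi)\st{k\psi}$.
\begin{enumerate}
\item There is a number $P=P(M,n)$ with the following property. If $E(k)=0$ for every $k\in\N$ that is divisible by none of some given integers $e_0,\dots,e_n\geq P$, then $w$ is even.
\item Suppose that $p$ is prime and $E(k)=0$ for every $k\in\N$ prime to $p$. Then either $w$ is even, or there is $\beta\in(0,1/2)$ such that $w(\psi)\neq w(-\psi)$ for at least $p-1$ of the $p$ solutions of $p\psi=\beta$ in $\R/\Z$.
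\end{enumerate}
\end{lemma}

\begin{proof}
Put $w^-(\psi)=w(\psi)-w(-\psi)$ and
\[
S(k)=\sum_\psi w(\psi)\sin2\pi k\psi=\frac1{2i}\sum_\psi w^-(\psi)e(k\psi).
\]

\emph{Assertion 1.} Choose $L=L(M)$ such that the error in \eqref{eq:Davenport} is at most $1/(2\pi M)$. Suppose that no $e_j$ divides any of $k,2k,\dots,Lk$. Then
\[
\sum_\psi w(\psi)D_L(k\psi)=\sum_{l\leq L}\frac{\mu(l)}lE(lk)=0,
\]
so $|S(k)|\leq1/2$. The set of $k$ with $e_j\mid lk$ has density at most $l/e_j$. Hence the remaining $k$ have density at most $(n+1)L^2/P$, and for them $|S(k)|\leq M$. The mean value of $S(k)^2$ is $\frac14\sum_\psi w^-(\psi)^2$, which is at least $1/2$ unless $w$ is even. So if $w$ is not even, then
\[
\frac12\leq\frac14+\frac{(n+1)L^2M^2}P.
\]
It is therefore enough to take $P>4(n+1)L^2M^2$.

\emph{Assertion 2.} Let $G_L$ be the part of the sum $D_L$ with $p\nmid l$. Then $D_L(\theta)=G_L(\theta)-G_{L/p}(p\theta)/p$, and so
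\[
G_L(\theta)=\sum_{a\geq0}p^{-a}D_{L/p^a}(p^a\theta)\longrightarrow-\frac1\pi\sum_{a\geq0}p^{-a}\sin(2\pi p^a\theta).
\]
For $p\nmid k$ the hypothesis gives $\sum_\psi w(\psi)G_L(k\psi)=0$. In the limit, $\sum_ap^{-a}S(p^ak)=0$. This says that the odd summable function
\[
U(\psi)=\sum_{a\geq0}p^{-a}\sum_{p^a\psi'=\psi}w^-(\psi')
\]
satisfies $\sum_\psi U(\psi)e(k\psi)=0$ whenever $p\nmid k$. Hence $U$ is invariant under translation by $1/p$, that is, $U(\psi)=J(p\psi)$ for an odd summable function $J$. From the definition of $U$,
\[
w^-(\psi)=U(\psi)-\frac1p\sum_{p\psi'=\psi}U(\psi')=J(p\psi)-J(\psi).
\]

If $J=0$, then $w$ is even. Otherwise $J$ attains a positive maximum on a finite set $Z$, which contains neither $0$ nor $1/2$. By counting, some $\beta\in Z$ has at most one preimage in $Z$ under multiplication by $p$. At each of the other preimages, $w^-(\psi)=J(\beta)-J(\psi)>0$. Replacing $\beta$ by $-\beta$ if necessary, we get $\beta\in(0,1/2)$.
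\end{proof}

\section{Proof of Theorems \ref{thm:rigid} and \ref{thm:explicit}}\label{sec:proofs}

We keep the notation of Section \ref{sec:spheres}. Let $\delta_\psi$ be the indicator function of the point $\psi\in\R/\Z$, and set
\[
w=\sum_{b,m}h(b,m)\big(\delta_{\phi_{b,m}}+\delta_{\bar m/p}\big).
\]
By Proposition \ref{prop:identity}, the function $E$ attached to $w$ in Lemma \ref{lem:arith} vanishes at every good $k$.

\subsection{Reading the periods from the frequencies}

\begin{lemma}\label{lem:read}
Suppose that $m=1$ and $b>1$, or that $m\geq2$ and $b>2$. Then
\[
w(\phi_{b,m})-w(-\phi_{b,m})=h(b,m).
\]
Moreover, if $w$ is even, then $f=g$.
\end{lemma}

\begin{proof}
Each point of $\R/\Z$ can be written in exactly one way as $(\beta-u)/p$ with $\beta\in(0,1]$ and $u\in\Z_p$. The points $\bar m/p$ have $\beta=1$. By \eqref{eq:support}, only pairs with $b\geq1$ contribute to $w$. So for $b>1$ we have $w(\phi_{b,m})=h(b,m)$.

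The point $-\phi_{b,m}$ corresponds to $\beta=1-1/b$ and $u=1-\bar m$. If $m=1$, then $u=0$, and $w$ vanishes there. If $m\geq2$, then $u=\overline{m'}$ for some $m'\geq2$, and $w(-\phi_{b,m})=h(b',m')$ with $1/b'=1-1/b$. For $b>2$ we have $b'<2$, so this value is zero by \eqref{eq:support}. This proves the formula.

Suppose that $w$ is even. By the formula and \eqref{eq:support}, $h$ vanishes except possibly at $(1,1)$ and $(2,2)$. The only orbit of period $1$ is the simple visible orbit $y$, so $f(1,1)=1$. Also $g(1,1)=\kappa=1$. Hence $h(1,1)=0$. Then $h(2,2)=0$, because $\sum h(b,m)/b=0$.
\end{proof}

\begin{lemma}\label{lem:conclude}
If $f=g$, then the three assertions of Theorem \ref{thm:rigid} hold.
\end{lemma}

\begin{proof}
By \eqref{eq:spectrum}, the number of visible orbits of class $c$ and period $t$ equals the number of pairs $(j,l)$ with $l\equiv c$ and $la_j=t$. By Proposition \ref{prop:steps} this number is at most one. This is Assertion 1. In particular the $a_j$ are distinct.

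Suppose that $\ga_j=x^d$ and $\ga_{j'}=x^{d'}$ for a simple orbit $x$ and $j\neq j'$. Both orbits have class $1$, so $d\equiv d'\not\equiv0$. Then
\[
d'a_j=dd'A_x=da_{j'}
\]
is a coincidence between two of the numbers listed in Assertion 1 for the class $d$. This contradiction proves Assertion 2.

Finally, $\ga_0=y$ and $a_0=1$. The numbers $\theta_j=(1-1/a_j)/p$, $1\leq j\leq n$, are distinct and lie in $(0,1/2)$. So the $e(\pm\theta_j)$ account for all $2n$ eigenvalues of the linearized Poincar\'e map. This is Assertion 3.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

Suppose that there are at most $R$ simple orbits. By \eqref{eq:IE},
\[
\sum_\psi|w(\psi)|\leq M:=2\big(3^{n+1}R+n+1\big).
\]
This bound depends neither on $p$ nor on $\alpha$. Put $p_0(n,R)=P(M,n)$, and let $p\geq p_0(n,R)$. By \eqref{eq:sparse}, the first assertion of Lemma \ref{lem:arith} applies, so $w$ is even. Lemmas \ref{lem:read} and \ref{lem:conclude} finish the proof. Theorem \ref{thm:main} follows with $p_0(n)=p_0(n,n)$. \qed

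\subsection{Proof of Theorem \ref{thm:explicit}}

We may assume that there are finitely many simple orbits. Then the orbit $y$ in the statement is the one of Section \ref{sec:spheres}. If $k\theta_j\in\Z$ for some $\theta_j\neq0$, then $y^k$ is degenerate. So the hypothesis says that every $k$ prime to $p$ is good, and the second assertion of Lemma \ref{lem:arith} applies. If $w$ is even, Lemmas \ref{lem:read} and \ref{lem:conclude} give $n+1$ simple orbits.

Otherwise take $\beta$ from Lemma \ref{lem:arith} and put $b=1/\beta>2$. The points $\phi_{b,m}$ with $2\leq m\leq p-1$ are $p-2$ of the solutions of $p\psi=\beta$. By Lemma \ref{lem:read}, we have $f(b,m)=h(b,m)\neq0$ for at least $p-3$ of these $m$. For each of them there is an orbit of class $m$ and period $b$. A simple orbit has at most one iterate of period $b$, so these $p-3$ orbits are geometrically distinct. \qed

\begin{remark}
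The identity \eqref{eq:identity} alone cannot give the sharp bound for all primes by this route. For $p\nmid k$ there is a genuine relation
\[
\sum_{a=0}^{p-1}\st{k(\psi+a/p)}=\st{kp\psi},
\]
with $p+1$ terms. For large $p$, a flow with few symmetric orbits does not supply enough terms to realize it. For small $p$, further information would be needed to exclude such relations, and also the similar ones that come from resonances of the shortest orbit.
\end{remark}

\end{document}
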